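# Mean-field dynamics of open quantum networks with operator-valued rates: exponentially long times and extensive storage

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Lindblad dynamics of $N$ finite-level particles whose local transition rates depend on weighted sums of single-particle operators. For all-to-all models with analytic rates, existing bounds justify mean-field theory up to times of order $\log N$. We prove that its mean-square error stays of order $1/N$ up to times $e^{cN}$ whenever the mean-field trajectory approaches a linearly stable fixed point. On finite time intervals we remove both permutation symmetry and analyticity. For the open quantum Hopfield network with $p\le N$ random patterns, we show that the mean-field equations are exact if and only if $p/N\to0$. We also prove that this network has a positive storage capacity: wherever its retrieval fixed point is linearly stable, and for $p\le c_0N$, a memory persists for a time $\exp(cN/\sqrt p)$. Neither detailed balance nor a small transverse field is assumed.

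## 1. Introduction

Driven and dissipative many-body systems are commonly modelled by Lindblad master equations [1]. Much of what is known about their phases comes from mean-field theory, whose rigorous justification goes back to Alicki and Messer [2]. Carollo and Lesanovsky [3], in the spirit of Pickl's method [4], applied Gronwall's Lemma to the mean-square distance between average operators and their mean-field values. Fiorelli, Müller, Lesanovsky and Carollo [5] extended this approach to dissipators whose rates are functions of average operators. Their result is our starting point. It covers the open quantum Hopfield network of Ref. [6] with a fixed number of patterns.

Later work treated time-dependent generators [7], fluctuations [8], strongly correlated initial states [9], graphon couplings [10] and convergence in relative entropy [11,12]. These results concern fixed time intervals. Where the error bounds are explicit, they grow at least exponentially in time, and so give no information beyond times of order $\log N$.

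For an associative memory, however, one wants to know how many patterns it holds and for how long. Positive capacity of the classical Hopfield network was proved by Newman [13] and, at finite temperature, by Bovier and Gayrard [14]. The capacity of open quantum networks has been studied by non-rigorous analytical methods [15] and numerically [16], but we know of no proof that it is positive. Likewise, exponentially long confinement near stable equilibria is known for classical mean-field systems (see Ref. [17] for a recent general result). Studies of quantum metastability typically start from an energy landscape or a known stationary state [18,19], and neither is available here.

In this paper we address both the time scale and the number of patterns. Section 2 gives an overview and Section 3 defines the models. Section 4 contains the general theorems, which Section 5 applies to the Hopfield network. The Lemmata are proved in the Appendix.

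## 2. Overview of the paper

### 2.1 Networks with operator-valued rates

Consider spins in a transverse field, where spin $k$ flips at a rate depending on the operator $h_k=\sum_jw_{kj}\sigma_z^{(j)}$. In a Hopfield network with $p$ patterns, $\sum_j|w_{kj}|$ is of order $\sqrt p$. Term-by-term estimates therefore deteriorate as $p$ grows. The operator norm of $w$ stays bounded for $p\le N$, and we arrange the estimates to exploit this.

Long times pose a different problem. Classically, one stops the process when it leaves a neighbourhood of a stable point. In a quantum system, checking whether this has happened disturbs the dynamics. We instead add an absorbing potential outside the neighbourhood and prove that its effect is exponentially small.

### 2.2 Contribution of this work

| | Ref. [5] | This work |
|---|---|---|
| Couplings, finite times | uniform, or finitely many blocks | matrices of bounded operator norm (Theorems 1, 2) |
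| Rates, finite times | entire functions, or Hopfield rates | Lipschitz; $C^{1,1}$ if a site enters its own rate |
| Time range, all-to-all models | $O(\log N)$ | $e^{cN}$ in the basin of a stable fixed point (Theorem 4) |
| Exactness, Hopfield network | fixed $p$ | if and only if $p=o(N)$ (Theorem 5) |
| Memory lifetime | not treated | at least $e^{cN/\sqrt p}$ for $p\le c_0N$ (Theorem 6) |

The long-time results rest on a criterion valid for any Lindblad generator (Theorem 3).

## 3. Model systems and their generators

### 3.1 Operators and notation

We consider $N$ particles with $d$ levels each, and write $y^{(j)}$ for $y\in M_d(\mathbb C)$ acting on site $j$. For a numerical matrix $u$, $\|u\|$ is the operator norm and $\|u\|_2$ the Hilbert–Schmidt norm. Positive constants $c,C$ may change from line to line. They never depend on $N$, $p$ or $t$.

A *column* is a finite family $A=(A_r)$ of operators. We set $|A|^2=\sum_rA_r^\dagger A_r$ and $\|A\|=\||A|^2\|^{1/2}$. Maps and commutators act on columns entrywise. With $(uA)_r=\sum_ju_{rj}A_j$, the inequality $u^\dagger u\otimes\mathbf 1\le\|u\|^2$ gives
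$$|uA|^2\le\|u\|^2|A|^2.\tag{1}$$
This holds whether or not the $A_j$ commute.

### 3.2 Lindblad generators on weighted networks

Observables evolve under
$$\mathcal L[O]=i[H,O]+\tfrac12\sum_J\big([J^\dagger,O]J+J^\dagger[O,J]\big).$$
The density matrix at time $t$ is $\varrho_t$. We write $\omega_t(O)=\operatorname{tr}(\varrho_tO)$ and $\omega=\omega_0$. The generator obeys the product rule
$$\mathcal L[AB]=\mathcal L[A]B+A\mathcal L[B]+\sum_J[J^\dagger,A][B,J].\tag{2}$$

Let $\ell$ range over a fixed finite set $I_H\sqcup I_D$. For each $\ell$, take a real $N\times N$ matrix $w^\ell$ and a Hermitian $x_\ell$ with $\|x_\ell\|\le1$. Define
$$\Delta_k^\ell=\sum_jw^\ell_{kj}x_\ell^{(j)},\qquad H=\sum_k\epsilon_k^{(k)}+\frac12\sum_{\ell\in I_H}\sum_kx_\ell^{(k)}\Delta^\ell_k,$$
$$J_{k\ell}=j_{k\ell}^{(k)}\,\Gamma_\ell(\Delta_k^\ell)\qquad(\ell\in I_D).$$
Here $\epsilon_k$ is Hermitian and $\|j_{k\ell}\|\le1$. For $\ell\in I_H$, the matrix $w^\ell$ is symmetric with zero diagonal.

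**Assumption 1.** There is a constant $K\ge1$ such that:

1. $\|w^\ell\|\le K$ for all $\ell$.
2. Each $\Gamma_\ell$ is real, bounded by $K$ and $K$-Lipschitz on an interval $I$ containing all the numbers $\pm\sum_j|w^\ell_{kj}|$.
3. For each $\ell\in I_D$, either $w^\ell$ has zero diagonal, or $\Gamma_\ell'$ is $K$-Lipschitz on $I$ and $\sum_k(w^\ell_{kk})^2\le K^2$.

The error will be governed by
$$R=\sum_\ell\|w^\ell\|_2^2.$$
The models of Ref. [5], which we call *all-to-all*, take this form after their pair interaction is diagonalized. They have site-independent data, $w^\ell_{kj}=\mathrm{const}_\ell/N$ (off the diagonal for $\ell\in I_H$), and $\epsilon_k=\epsilon+O(1/N)$. For them $R\le C$, and $I$ is a fixed compact interval.

For a set $S$ of sites, put $w^\ell_{kS}=\sum_{i\in S}|w^\ell_{ki}|$. The next three Lemmata hold under Assumption 1.

**Lemma 1.** *Let $O$ be supported in $S$ with $\|O\|\le1$, and let $\Gamma=\Gamma_\ell(\Delta_k^\ell)$. Then*
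$$\|[\Gamma,O]\|\le2Kw^\ell_{kS},\qquad\|[\Gamma,[\Gamma,O]]\|\le4K^2(w^\ell_{kS})^2.$$
*If $k\notin S$ and $\|n\|\le1$, then also $\|[[\Gamma,O],n^{(k)}]\|\le4K|w^\ell_{kk}|w^\ell_{kS}$.*

Let $\mathcal D_{k\ell}$ be the dissipator with the single-site jump operator $j_{k\ell}^{(k)}$.

**Lemma 2.** *For $O$ supported in $S$,*
$$\mathcal L[O]=\sum_{k\in S}\Big(i[\epsilon_k^{(k)},O]+\sum_{\ell\in I_H}i[x_\ell^{(k)},O]\Delta_k^\ell+\sum_{\ell\in I_D}\mathcal D_{k\ell}[O]\,\Gamma_\ell^2(\Delta_k^\ell)\Big)+\mathcal R_O,\tag{3}$$
*where $\|\mathcal R_O\|\le C\|O\|\Sigma_S$ and*
$$\Sigma_S=\sum_\ell\Big[\sum_{k\in S}w^\ell_{kS}+\sum_{k=1}^Nw^\ell_{kS}\big(w^\ell_{kS}+|w^\ell_{kk}|\big)\Big].$$
*Moreover, $\sum_i\Sigma_{\{i\}}^2\le CR$. The average of $\Sigma_S$ over all sets of $n$ sites is at most $Cn^2\sqrt{R/N}$.*

**Lemma 3.** *If $Y_r=\sum_ju_{rj}y_j^{(j)}$ with $\|y_j\|\le C$, then*
$$\sum_J\|[Y,J]\|^2\le C\big(\|u\|_2^2+\|u\|^2R\big).$$

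## 4. Main results

### 4.1 Mean-field equations

Given single-particle states $\rho_k(t)$, put $\bar\Delta_k^\ell(t)=\sum_jw^\ell_{kj}\operatorname{tr}(\rho_j(t)x_\ell)$. Let $\tilde{\mathcal L}_t=\sum_k\tilde{\mathcal L}_{k,t}$ be the non-interacting generator obtained from (3) by dropping $\mathcal R_O$ and replacing $\Delta$ with $\bar\Delta(t)$. The mean-field equations are
$$\dot\rho_k=\tilde{\mathcal L}_{k,t}^*[\rho_k].$$
Their right-hand side is locally Lipschitz, once each $\Gamma_\ell$ is extended to a Lipschitz function on $\mathbb R$. It has Lindblad form at each time, so solutions remain states. They are therefore unique and global.

Let $\Lambda_{t,s}$ be the associated propagator for observables, with $\partial_s\Lambda_{t,s}=-\tilde{\mathcal L}_s\circ\Lambda_{t,s}$ and $\Lambda_{t,t}=\mathrm{id}$. It is a unital contraction that does not enlarge supports.

Since $\Gamma_\ell^2$ is Lipschitz, Lemma 2 gives
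$$(\mathcal L-\tilde{\mathcal L}_s)[O]=\sum_{k\in S}\sum_\ell B_{k\ell}\big(\Delta_k^\ell-\bar\Delta_k^\ell(s)\big)+\mathcal R_O,\qquad\|B_{k\ell}\|\le C\|O\|.\tag{4}$$

### 4.2 Exactness for collective operators

For a real matrix $u$ with $N$ columns, define
$$\mathcal E_u(t)=\sup_y\sum_r\omega_t\Big(\Big[\sum_ju_{rj}\big(y_j^{(j)}-\operatorname{tr}\rho_j(t)y_j\big)\Big]^2\Big),\qquad\mathcal E_N(t)=\frac1N\sum_\ell\mathcal E_{w^\ell}(t).$$
The supremum runs over Hermitian $y_j$ with $\|y_j\|\le1$. For the product state $\bigotimes_k\rho_k(0)$ we have $\mathcal E_u(0)\le\|u\|_2^2$ and $\mathcal E_N(0)\le R/N$.

**Theorem 1.** *Under Assumption 1, for every initial state, every $u$ and all $t\ge0$,*
$$\mathcal E_N(t)\le Ce^{Ct}\big(\mathcal E_N(0)+R/N\big),$$
$$\mathcal E_u(t)\le Ce^{Ct}\Big(\mathcal E_u(0)+\|u\|_2^2+\|u\|^2\big(N\mathcal E_N(0)+R\big)\Big).$$

*Proof.* Fix $t$ and $y$. For $0\le s\le t$, set
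$$y_j(s)=\Lambda_{t,s}[y_j^{(j)}]-\operatorname{tr}\rho_j(t)y_j,\qquad Y(s)=u\,y(s),\qquad F(s)=\omega_s(|Y(s)|^2).$$
Each $y_j(s)$ acts on site $j$ and has norm at most 2. Since $\operatorname{tr}\rho_j(t)y_j=\operatorname{tr}\rho_j(0)\Lambda_{t,0}[y_j]$, we have $F(0)\le\mathcal E_u(0)$.

Let $Z_j=(\mathcal L-\tilde{\mathcal L}_s)[y_j(s)]$. By (4) and Lemma 2,
$$\omega_s(|Z|^2)\le C\big(N\mathcal E_N(s)+R\big).$$
The product rule gives
$$F'=\sum_r\omega_s\big(\{Y_r,(uZ)_r\}\big)+\sum_J\omega_s\big(|[Y,J]|^2\big).$$
By (1), the first sum is at most $F+\|u\|^2\omega_s(|Z|^2)$. Lemma 3 bounds the second. Integrating and taking the supremum over $y$ yields
$$\mathcal E_u(t)\le e^t\mathcal E_u(0)+C\int_0^te^{t-s}\Big(\|u\|_2^2+\|u\|^2\big(N\mathcal E_N(s)+R\big)\Big)ds.$$
Take $u=w^\ell$, sum over $\ell$, and apply Gronwall's Lemma to $e^{-t}\mathcal E_N(t)$. This proves the first bound. Substituting it back proves the second. ∎

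Mean-field theory is thus exact whenever $R=o(N)$ and $\mathcal E_N(0)\to0$. The analogous condition for classical free energies is due to Basak and Mukherjee [20].

In an all-to-all model with equal $\rho_k(0)$, the propagator is the same on every site. The proof then works with the supremum restricted to $y_1=\dots=y_N$. This recovers Theorem 1 of Ref. [5], with $C^{1,1}$ functions in place of entire ones.

### 4.3 Dynamics of local operators

Let $\varrho_S(t)$ be the reduced state on $S$.

**Theorem 2.** *Under Assumption 1, the average of $\|\varrho_S(t)-\Lambda^*_{t,0}[\varrho_S(0)]\|_1$ over all sets $S$ of $n$ sites is at most*
$$Cn^2e^{Ct}\big(\mathcal E_N(0)+R/N\big)^{1/2}.$$

*Proof.* Let $O$ be supported in $S$ with $\|O\|\le1$. As in Ref. [5], differentiate $\omega_s(\Lambda_{t,s}[O])$ in $s$. Equation (4) and the Cauchy–Schwarz inequality give
$$|\omega_t(O)-\omega(\Lambda_{t,0}[O])|\le C\int_0^t\Big(\sum_{k\in S}\sum_\ell\omega_s\big((\Delta_k^\ell-\bar\Delta^\ell_k(s))^2\big)^{1/2}+\Sigma_S\Big)ds.$$
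Take the supremum over $O$ and average over $S$. The double sum averages to at most $Cn\sqrt{\mathcal E_N(s)}$. Theorem 1 and Lemma 2 complete the proof. ∎

### 4.4 A criterion for long times

In this subsection $\mathcal L$ is any finite-dimensional Lindblad generator, and $J$ denotes the column of its jump operators. We combine a drift condition of the kind used for classical processes [21] with exponential conjugation, as in Refs. [22,23].

Let $V=V_t$ be continuous and piecewise $C^1$ in time, with $0\le V\le KN$. Put $G=\dot V+\mathcal L[V]$. For a given $0<\theta_0\le1$, and for operators or columns $A$, define
$$\tau_s(A)=e^{sV}Ae^{-sV},\qquad\|A\|_*=\sup_{-\theta_0\le s\le\theta_0}\|\tau_s(A)\|.$$
We impose two conditions at all times, with constants $\gamma>0$ and $b\ge0$:
$$G\le-\gamma V+KV^2/N+Kb,\tag{D}$$
$$\|G\|_*\le KN,\qquad\|[V,J]\|_*^2\le KN.\tag{A}$$
Condition (D) gives a restoring drift only where $V/N$ is small, so other attractors are allowed. Condition (A) provides an approximate chain rule.

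**Lemma 4.** *If (A) holds and $0<\theta\le\theta_0$, then*
$$(\partial_t+\mathcal L)[e^{\theta V}]\le\theta\,e^{\theta V/2}\big(G+KN\theta/\theta_0\big)e^{\theta V/2}.$$

**Theorem 3.** *Assume (D) and (A), and let $0<a\le\gamma/(2K)$. There are $c,C>0$, depending only on $K,\gamma,a$, with the following property. If $b\le cN$, then for every initial state and all $t\ge0$,*
$$\omega_t(\mathbf 1_{V_t>aN})\le2\,\omega(\mathbf 1_{V_0>aN/4})+C\Upsilon(t),\tag{5}$$
$$\omega_t(V_t)\le C\big(\omega(V_0)+b+N\Upsilon(t)\big),\tag{6}$$
*where $\Upsilon(t)=(1+t)e^{-c\theta_0N}$.*

*Proof.* Let $\Phi(v)=(Kv^2/N-\gamma v/2)_+$. This function vanishes on $[0,aN]$, and $\Phi(V)\le K^3N$. Condition (D) implies
$$G\le-\tfrac\gamma2V+Kb+\Phi(V).\tag{7}$$
Put $v_0=aN/4$ and $\theta=\theta_0\min\{1,\gamma a/(16K)\}$, and require $Kb\le\gamma aN/16$. By convexity, $\theta(v_0-v)e^{\theta v}\le e^{\theta v_0}-e^{\theta v}$. Lemma 4 therefore gives
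$$(\partial_t+\mathcal L)[e^{\theta V}]\le\tfrac\gamma2\big(e^{\theta v_0}-e^{\theta V}\big)+\theta\Phi(V)e^{\theta V}.\tag{8}$$

Let $\Pi=\mathbf 1_{V_0\le v_0}$. Starting from $\Pi\varrho_0\Pi$, let $\hat\varrho_t$ evolve under $\mathcal L^*$, and let $\tilde\varrho_t$ solve the absorbing equation
$$\partial_t\tilde\varrho_t=\mathcal L^*[\tilde\varrho_t]-\tfrac\theta2\{\Phi(V_t),\tilde\varrho_t\}.$$
The absorbing evolution preserves positivity and does not increase the trace.

Since $\Phi(V)$ commutes with $e^{\theta V}$, the absorbing term cancels the last term of (8). Hence $Z=\operatorname{tr}(\tilde\varrho_te^{\theta V_t})$ satisfies $\dot Z\le\frac\gamma2(e^{\theta v_0}-Z)$ and $Z(0)\le e^{\theta v_0}$. It follows that $Z\le e^{\theta v_0}$ at all times, so
$$\operatorname{tr}(\tilde\varrho_t\mathbf 1_{V_t>aN})\le e^{-3\theta aN/4}.$$

We now remove the absorption. By the Cauchy–Schwarz inequality,
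$$\|\Phi(V_t)\tilde\varrho_t\|_1\le\big(\operatorname{tr}\Phi(V_t)^2\tilde\varrho_t\big)^{1/2}\le K^3Ne^{-3\theta aN/8}.$$
Duhamel's formula then gives
$$\|\hat\varrho_t-\tilde\varrho_t\|_1\le t\,\theta K^3Ne^{-3\theta aN/8}\le Cte^{-\theta aN/4}.$$
Thus $\operatorname{tr}(\hat\varrho_t\mathbf 1_{V_t>aN})\le C\Upsilon(t)$. Inserting this into (7) and integrating, we obtain
$$\operatorname{tr}(\hat\varrho_tV_t)\le\omega(V_0)+Cb+CN\Upsilon(t).$$

Finally, $\varrho_0\le2\Pi\varrho_0\Pi+2(1-\Pi)\varrho_0(1-\Pi)$, and $e^{t\mathcal L^*}$ preserves this inequality. The second summand has trace $2\omega(1-\Pi)$, which proves (5). For (6), use also $V_t\le KN$ and $\omega(1-\Pi)\le4\omega(V_0)/(aN)$. ∎

### 4.5 Linearly stable fixed points

We now construct $V$ for the networks of Section 3. Let $\Xi=(\xi_j^\mu)$ be an $N\times p$ matrix of signs with $p\le N$, and suppose that $u=\Xi^T/\sqrt N$ has norm at most 2. Fix finitely many Hermitian single-particle operators $v_\alpha$. For a real vector $m(t)$ with $|m|+|\dot m|\le C$, define
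$$\delta_{\mu\alpha}=\frac1N\sum_j\xi_j^\mu v_\alpha^{(j)}-m_{\mu\alpha}(t).$$
Suppose that the vectors $\delta_\mu=(\delta_{\mu\alpha})_\alpha$ satisfy
$$(\partial_t+\mathcal L)[\delta_\mu]=A(t)\delta_\mu+\mathcal R_\mu,\qquad|\mathcal R|^2\le\eta|\delta|^2+C\sum_r\delta_r|\delta|^2\delta_r+\frac{Cb}N,\tag{9}$$
where $r=(\mu,\alpha)$ and $b\ge p$. Here $A(t)$ is a continuous real matrix converging to a *stable* matrix $A$, meaning that all eigenvalues of $A$ have negative real part. Let $P>0$ solve $A^TP+PA=-1$, and put $\zeta_\mu=P^{1/2}\delta_\mu$.

**Lemma 5.** *Suppose Assumption 1 holds, $R\le Cp$, and (9) holds with $\eta\le1/(16\|P\|^2)$. Then there are constants $M,T$ such that*
$$V_t=N\vartheta(t)|\zeta|^2,\qquad\vartheta(t)=e^{-M\min(t,T)},$$
*satisfies (D) and $cN|\delta|^2\le V\le CN|\delta|^2\le CN$.*

**Lemma 6.** *For this $V$, take $\theta_0=c/\sqrt p$ with $c$ small. Then $\|\dot V\|_*\le CN$, and for all $\|y_j\|\le1$,*
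$$\|y_j^{(j)}\|_*\le2,\qquad\|[V,y_j^{(j)}]\|_*\le C\sqrt p,\qquad\big\|\big([V,y_j^{(j)}]\big)_j\big\|_*\le C\sqrt N.$$

Because $\|G\|_*\le\|\dot V\|_*+\|[V,H]\|_*+\|J\|_*\|[V,J]\|_*$, condition (A) follows once we know that
$$\|[V,H]\|_*\le CN,\qquad\|J\|_*+\|[V,J]\|_*\le C\sqrt N.\tag{10}$$

For an all-to-all model, let $v_\alpha$ be a basis of the traceless Hermitian matrices and put $m_\alpha^N=N^{-1}\sum_jv_\alpha^{(j)}$. As $N\to\infty$, the homogeneous mean-field equations become the system $\dot m=f(m)$ of Ref. [5].

**Theorem 4.** *Consider an all-to-all model whose functions $\Gamma_\ell$ are holomorphic near $I$. Let $m(t)$ solve $\dot m=f(m)$, starting from a single-particle state. Suppose it converges to a fixed point at which $Df$ is stable. Then there are $c,C>0$, depending on the model and the trajectory, such that for every initial state*
$$\omega_t\big(|m^N-m(t)|^2\big)\le C\Big(\omega\big(|m^N-m(0)|^2\big)+\frac1N\Big),\qquad0\le t\le e^{cN}.$$

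*Proof.* Take $p=1$ and $\xi_j^1=1$, so that $\delta=m^N-m(t)$. Here $\Sigma_{\{i\}}\le C/N$. By Lemma 2, up to $O(1/N)$ in norm, $\mathcal L[m^N_\alpha]$ is an affine combination of the $m^N_{\alpha'}$ and of products $m^N_{\alpha'}F(\Delta^\ell)$. In these products $F$ is smooth and $\Delta^\ell$ is affine in $m^N$.

Taylor's formula for each $F$ gives the identity in (9), with $A(t)=Df(m(t))$. Up to $O(1/N)$, the remainder is a finite sum of terms $B\delta_{\alpha'}\delta_{\alpha''}$ with $\|B\|\le C$. Hence (9) holds with $\eta=0$ and $b=1$, and Lemma 5 gives (D).

By Lemma 6, $\|[V,\Delta^\ell_k]\|_*\le C$, so $\|\tau_s(\Delta^\ell_k)-\Delta^\ell_k\|\le C|s|$. Choose a contour around $I$ inside the domain of holomorphy. For a sufficiently small constant $\theta_0$, we have $\|(z-\Delta^\ell_k)^{-1}\|_*\le C$ on this contour. Cauchy's formula then bounds both $\|\Gamma_\ell(\Delta^\ell_k)\|_*$ and $\|[V,\Gamma_\ell(\Delta^\ell_k)]\|_*$ by a constant. The Leibniz rule yields (10).

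For large $N$, the claim now follows from (6). For bounded $N$ it is trivial. ∎

Both scales are optimal in general. The variance in a product state is already of order $1/N$. For the time scale, take classical Curie–Weiss spin flips below the critical temperature. From any configuration, the chain is fully polarized upwards after unit time with probability at least $e^{-CN}$. It therefore reaches its symmetric stationary law in time $e^{CN}$.

## 5. Application to quantum Hopfield networks

### 5.1 The model

The patterns $\xi_j^\mu$, for $1\le\mu\le p\le N$, are independent uniform signs. Following Refs. [5,6], fix $\beta>0$ and $\Omega\in\mathbb R$, and set
$$w=\frac{\Xi\Xi^T}N-\frac pN\mathbf 1,\qquad h=w\sigma_z,\qquad H=\Omega\sum_k\sigma_x^{(k)},$$
$$J_{k\pm}=\sigma_\pm^{(k)}\Gamma_\pm(h_k),\qquad\Gamma_\pm(x)=(1+e^{\mp2\beta x})^{-1/2}.$$
The matrix $w$ has zero diagonal, and $\Gamma_+^2+\Gamma_-^2=1$. Direct calculation gives the exact identities
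$$\begin{aligned}\mathcal L[\sigma_z^{(i)}]&=2\Omega\sigma_y^{(i)}-\sigma_z^{(i)}+\tanh\beta h_i,\\\mathcal L[\sigma_y^{(i)}]&=-2\Omega\sigma_z^{(i)}-(\tfrac12+\kappa_i)\sigma_y^{(i)},\\\mathcal L[\sigma_x^{(i)}]&=-(\tfrac12+\kappa_i)\sigma_x^{(i)}.\end{aligned}\tag{11}$$
With $h_k^i=h_k-w_{ki}\sigma_z^{(i)}$, the operator $\kappa_i$ is
$$\kappa_i=\frac12\sum_{k\ne i}\sum_\pm\frac{1\mp\sigma_z^{(k)}}2\big[\Gamma_\pm(h_k^i+w_{ki})-\Gamma_\pm(h_k^i-w_{ki})\big]^2.$$
It is diagonal and does not act on site $i$. It describes dephasing: jumps at other sites weakly measure spin $i$. That such off-site terms survive at extensive load was noticed in Ref. [15].

The overlaps are the columns $m_\alpha^N=\Xi^T\sigma_\alpha/N$, for $\alpha=x,y,z$. Their mean-field equations [6] are
$$\dot m_x=-\tfrac12m_x,\qquad\dot m_y=-2\Omega m_z-\tfrac12m_y,\qquad\dot m_z=2\Omega m_y-m_z+\tfrac1N\Xi^T\tanh(\beta\Xi m_z).\tag{12}$$

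We use two standard estimates [24, Theorems 4.4.5 and 4.6.1]. Let $B$ be an $n\times p$ matrix of independent uniform signs, let $s>0$, and put $\lambda=(\sqrt p+s)/\sqrt n$. Each of the bounds
$$\|B\|\le C(\sqrt n+\sqrt p+s),\qquad\|B^TB/n-1\|\le C\max(\lambda,\lambda^2)\tag{13}$$
holds with probability at least $1-2e^{-s^2}$.

In particular, $Q=\Xi\Xi^T/N$ has bounded norm with probability at least $1-2e^{-N}$. On that event,
$$\sum_jw_{kj}^2\le\sum_jQ_{kj}^2\le\|Q\|Q_{kk}\le Cp/N.\tag{14}$$
Thus Assumption 1 holds, $R\le Cp$, and $0\le\kappa_i\le Cp/N$.

### 5.2 The threshold for exactness

**Theorem 5.** *With probability at least $1-Ce^{-cN}$ over the patterns, the following hold.*

1. *For every product initial state, the solution of (12) with $m_\alpha(0)=\omega(m_\alpha^N)$ satisfies*
$$\sum_\alpha\omega_t\big(|m_\alpha^N-m_\alpha(t)|^2\big)\le Ce^{Ct}p/N.$$
2. *For the product state with $\sigma_x^{(k)}=\xi_k^1$, equation (12) predicts a first $x$-overlap equal to $e^{-t/2}$. However, for $N\ge2$ and a constant $t_0>0$,*
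$$\omega_t\big((m_x^N)_1\big)\le e^{-t/2}-c\,t\,p/N,\qquad0\le t\le t_0.$$

*Hence the mean-field equations are exact as $N\to\infty$ if and only if $p/N\to0$.*

*Proof.* For the first part, apply Theorem 1 to the matrix $\Xi^T/N$. Its squared operator norm is at most $C/N$, and its squared Hilbert–Schmidt norm is $p/N$. This gives the claimed bound with $m_\alpha(t)$ replaced by the overlaps of the states $\rho_k(t)$.

Those overlaps solve (12) up to an error of Euclidean norm $Cp/N$, caused by the removed diagonal of $w$. The vector field in (12) has a bounded Lipschitz constant, so Gronwall's Lemma finishes the first part.

For the second part we need a lower bound on the rows of $w$. For fixed $k$, the variables $N^2w_{kj}^2$ with $j\ne k$ are independent. They have mean $p$ and second moment at most $3p^2$. Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, shows that their sum is below half its mean with probability at most $e^{-(N-1)/24}$. By a union bound, we may assume $\sum_jw_{kj}^2\ge p/(4N)$ for every $k$.

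In every classical configuration $\sum_kh_k^2\le CN$, so at least half of the fields satisfy $|h_k|\le C$. Also $|w_{ki}|\le1$, and $|\Gamma_\pm'|$ is bounded below on compact intervals. Hence $\sum_i\kappa_i\ge cp$ as an operator.

Let $X_i=\xi_i^1\sigma_x^{(i)}$. By (11), $\omega_t(1-X_i)\le Ct$. Since $X_i$ and $\kappa_i$ commute,
$$\frac1N\sum_i\omega_t(\kappa_iX_i)\ge\frac1N\sum_i\big(\omega_t(\kappa_i)-\|\kappa_i\|\,\omega_t(1-X_i)\big)\ge(c-Ct)\frac pN.$$
Inserting this into the last line of (11) and integrating proves the claim. ∎

### 5.3 Positive storage capacity

For one pattern, (12) reduces to
$$\dot{\bar m}_z=2\Omega\bar m_y-\bar m_z+\tanh\beta\bar m_z,\qquad\dot{\bar m}_y=-2\Omega\bar m_z-\tfrac12\bar m_y.\tag{15}$$
If $\beta>1+8\Omega^2$, there is a retrieval fixed point $(\bar m_z,\bar m_y)=(m_*,-4\Omega m_*)$, where $m_*>0$ solves $(1+8\Omega^2)m_*=\tanh\beta m_*$.

The Jacobian at this point has positive determinant, by concavity of $\tanh$. Its trace is $\beta\operatorname{sech}^2(\beta m_*)-3/2$. The fixed point therefore exists and is linearly stable exactly when
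$$\beta>1+8\Omega^2,\qquad\beta\operatorname{sech}^2(\beta m_*)<3/2.\tag{16}$$
For every $\Omega$, this holds at sufficiently low temperature.

Fix a solution of (15) converging to this point; the constant solution is allowed. Let $\mathbf e_1$ be the first unit vector of $\mathbb R^p$, and define
$$\delta_\alpha=m_\alpha^N-\bar m_\alpha(t)\mathbf e_1\quad(\alpha=z,y),\qquad\mathcal F(t)=\omega_t(|\delta|^2),\qquad\chi=\sum_{\mu\ge2}\Big(\frac{\xi^\mu\cdot\xi^1}N\Big)^2.$$
The crosstalk $\chi$ has mean $(p-1)/N$.

**Theorem 6.** *Assume (16) and let $0<\varepsilon\le1$. There are $c_0,c,C>0$, depending on $\beta,\Omega,\varepsilon$ and the chosen solution, with the following property. If $p\le c_0N$, then with probability at least $1-Ce^{-cN}$ over the patterns, for all $0\le t\le\exp(cN/\sqrt p)$:*

1. *Every initial state satisfies $\mathcal F(t)\le C\big(\mathcal F(0)+p/N+\chi\big)$.*
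2. *For every product initial state with $\mathcal F(0)\le3c_0$, a measurement of the first $z$-overlap at time $t$ differs from $\bar m_z(t)$ by more than $\varepsilon$ with probability at most $C\exp(-cN/\sqrt p)$.*

*On the same event, the corresponding statements hold for every pattern.*

For example, the product state with Bloch vectors $\xi_k^1(0,-4\Omega m_*,m_*)$ has $\mathcal F(0)\le\chi+2p/N$ for the constant solution. Replacing the states of any fraction $\nu$ of the spins changes the mean overlaps by at most $C\sqrt\nu$. Thus, at sufficiently small positive load, retrieval tolerates an extensive number of arbitrarily placed errors.

The proof needs one further estimate, which is the source of the exponent $N/\sqrt p$.

**Lemma 7.** *For the Hopfield network with $\|\Xi\|\le2\sqrt N$ and $V$ as in Lemma 5, the bounds (10) hold with $\theta_0=c/\sqrt p$.*

*Proof of Theorem 6.* Put $E=\Xi^T\Xi/N-1$, so that $\chi=|E\mathbf e_1|^2\le\|E\|^2$. Let $\Xi_S$ consist of the rows of $\Xi$ indexed by $S$. As in the classical analysis [14], we control the nonlinearity through the norms of these submatrices.

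*Step 1: the patterns.* There are at most $e^{N\nu\log(e/\nu)}$ sets of at most $\nu N$ sites. Apply (13) with $s^2=2N\nu\log(e/\nu)$ and take a union bound. For any $\eta_1\in(0,1)$ we can then choose $\nu>0$ so that
$$\|\Xi_S\|\le\eta_1\sqrt N\qquad\text{whenever }|S|\le\nu N,$$
with probability at least $1-Ce^{-cN}$, provided $p/N$ is small.

Given any $\eta_2\le\eta_1$, a further decrease of $p/N$ also ensures $\|E\|\le\eta_2$. This event is invariant under relabelling the patterns, and on it $\|\Xi\|\le2\sqrt N$.

*Step 2: the drift.* Let $\varphi=\Xi\delta_z$. Then $h=\bar m_z\xi^1+\varphi-(p/N)\sigma_z$. All these operators are diagonal, so we may estimate them configuration by configuration. We have
$$\tanh\beta h_k=\xi_k^1\tanh\beta\bar m_z+\beta\operatorname{sech}^2(\beta\bar m_z)\varphi_k+r_k+O(p/N),$$
where $|r_k|\le\min(\beta|\varphi_k|,\beta^2\varphi_k^2)$.

Since $|\varphi|^2\le4N|\delta_z|^2$, the set $S=\{k:\varphi_k^2>4|\delta_z|^2/\nu\}$ has at most $\nu N$ elements. Use the linear bound on $r_k$ in $S$ and the quadratic bound outside. This gives
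$$|r|^2/N\le\beta^2\eta_1^2|\delta_z|^2+16\beta^4\nu^{-1}|\delta_z|^4.$$

By (11), the identity in (9) holds with $A(t)$ the Jacobian of (15) along the solution. The remainders are
$$\mathcal R_z=\tanh(\beta\bar m_z)E\mathbf e_1+\beta\operatorname{sech}^2(\beta\bar m_z)E\delta_z+\Xi^Tr/N+O(p/N),$$
$$\mathcal R_y=-\Xi^T(\kappa_i\sigma_y^{(i)})_i/N=O(p/N),$$
where the error terms are measured in column norm. Therefore
$$|\mathcal R|^2\le C_\beta\eta_1^2|\delta|^2+C\big(\nu^{-1}|\delta_z|^4+\chi+p/N\big),$$
with $C_\beta$ depending only on $\beta$. Moreover, $|\delta_z|^4\le\sum_r\delta_r|\delta|^2\delta_r$.

Fix $\eta_1$ so that $C_\beta\eta_1^2\le1/(16\|P\|^2)$; this also fixes $\nu$. Lemma 5 gives (D) with $b=p+N\chi$, and Lemmata 6 and 7 give (A). The constants $K,\gamma$ do not depend on $\eta_2$ or $c_0$. For any given $a$, we can thus choose $\eta_2$ and $c_0$ small enough for Theorem 3 to apply.

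For $t\le\exp(cN/\sqrt p)$ with $c$ small, we have $\Upsilon(t)\le Ce^{-cN/\sqrt p}\le Cp/N$. Equation (6) now proves part 1.

*Step 3: the initial tail.* Let $\omega=\bigotimes_j\rho_j$. This state is stationary for the generator $\mathcal L_0$ that resets each site $j$ to $\rho_j$ at unit rate. We have $\mathcal L_0[\zeta]=\omega(\zeta)-\zeta$, so (2) and Lemma 3 give
$$\mathcal L_0[V_0]\le-V_0+C\big(N\mathcal F(0)+p\big).$$
The jump operators of $\mathcal L_0$ act on single sites, so Lemma 6 gives (A) for $\mathcal L_0$.

Take $c_0$ and $\theta/\theta_0$ small in terms of $a$. As in (8), Lemma 4 yields
$$\mathcal L_0[e^{\theta V_0}]\le e^{\theta aN/8}-e^{\theta V_0}.$$
Applying $\omega$ gives $\omega(e^{\theta V_0})\le e^{\theta aN/8}$, and hence $\omega(\mathbf 1_{V_0>aN/4})\le e^{-\theta aN/8}$. By (5),
$$\omega_t(\mathbf 1_{V_t>aN})\le Ce^{-cN/\sqrt p}$$
throughout the stated time range.

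*Step 4: measuring the overlap.* Let $X$ be the first entry of $\delta_z$. Put $\Pi=\mathbf 1_{V\le aN}$ and $\Pi'=\mathbf 1_{V\le2aN}$. Since $X^2\le CV/N$, we can fix $a$ so that $\|X\Pi'\|\le\varepsilon/2$.

Lemma 6 gives $\|X\|_*\le C_1$ for some $C_1\ge1$. Conjugating with $e^{\theta_0V}$ shows that
$$\|(1-\Pi')X^n\Pi\|\le C_1^ne^{-\theta_0aN}.$$
Consequently,
$$\|X^{n+1}\Pi\|\le\tfrac\varepsilon2\|X^n\Pi\|+C_1^{n+1}e^{-\theta_0aN}.$$
Iterating this inequality, we find
$$\|\mathbf 1_{|X|>\varepsilon}\Pi\|\le\varepsilon^{-n}\|X^n\Pi\|\le2^{-n}+n(C_1/\varepsilon)^ne^{-\theta_0aN}.$$
For $n=\lfloor c'\theta_0N\rfloor$ with $c'$ small, this is at most $Ce^{-cN/\sqrt p}$. Part 2 follows from
$$\omega_t(\mathbf 1_{|X|>\varepsilon})\le2\|\mathbf 1_{|X|>\varepsilon}\Pi\|^2+2\omega_t(1-\Pi).\qquad∎$$

## 6. Conclusions

We extended the mean-field theorem for operator-valued rates to heterogeneous networks and non-analytic rates on finite time intervals. For analytic all-to-all models we extended it to exponentially long times near stable fixed points. For the open quantum Hopfield network, exactness ends precisely at extensive load, but retrieval survives there for a time at least $e^{c\sqrt N}$.

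Our capacity bound $c_0$ is not optimized, and the long-time results do not cover limit cycles. We also do not know whether the exponent $N/\sqrt p$ is optimal. Heuristically, the rates contain Fourier components $e^{i\lambda h_k}$ of amplitude $e^{-O(|\lambda|)}$, and a component with $\lambda\sim N/\sqrt p$ rotates a finite fraction of the spins by a finite angle. This suggests that a single jump can cause a macroscopic displacement at a rate $e^{-O(N/\sqrt p)}$, but we have not proved it.

## Appendix: Proofs of the Lemmata

We omit the index $\ell$ where no confusion can arise.

### A.1 Proof of Lemma 1

Write $\Delta_k=D+D_S$, where $D_S=\sum_{i\in S}w_{ki}x^{(i)}$. The two summands commute, so $B=\Gamma(\Delta_k)-\Gamma(D)$ has norm at most $Kw_{kS}$. The operator $\Gamma(D)$ commutes with both $O$ and $B$. Hence $[\Gamma,O]=[B,O]$ and $[\Gamma,[\Gamma,O]]=[B,[B,O]]$, which proves the first two bounds.

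For the third, write $\Delta_k=D'+D_S+D_k$ with $D_k=w_{kk}x^{(k)}$. In the double commutator we may replace $\Gamma$ by
$$\Gamma(D'+D_S+D_k)-\Gamma(D'+D_S)-\Gamma(D'+D_k)+\Gamma(D'),$$
because each added term has vanishing double commutator. This second difference is zero if $w_{kk}=0$. Otherwise $\Gamma'$ is $K$-Lipschitz, and its norm is at most $K|w_{kk}|w_{kS}$. ∎

### A.2 Proof of Lemma 2

Let $\|O\|\le1$. The interaction Hamiltonian gives the term displayed in (3), up to contributions from pairs of sites inside $S$. These have total norm at most $C\sum_{k\in S}w_{kS}$.

Write $J=j\Gamma$ and $n=j^\dagger j$. The contribution of this jump operator is
$$\Gamma j^\dagger Oj\Gamma-\tfrac12\{\Gamma n\Gamma,O\}.$$
If $k\in S$, move every factor $\Gamma$ to the right. By Lemma 1, the result is $\mathcal D_k[O]\Gamma^2$ with an error at most $Cw_{kS}$.

If $k\notin S$, then $j$ commutes with $O$. With $B=[\Gamma,O]$, the contribution equals
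$$\tfrac12(Bn\Gamma-\Gamma nB)=\tfrac12\big(B[n,\Gamma]-[\Gamma,B]n-\Gamma[n,B]\big).$$
Lemma 1 bounds its norm by $Cw_{kS}(w_{kS}+|w_{kk}|)$. This proves (3).

Next, $\sum_kw_{ki}^2\le K^2$ and $\sum_kw_{kk}^2\le K^2$. The Cauchy–Schwarz inequality gives $\Sigma_{\{i\}}\le C\sum_\ell(\sum_k(w^\ell_{ki})^2)^{1/2}$, so $\sum_i\Sigma_{\{i\}}^2\le CR$. For $|S|=n$, the same estimates give $\Sigma_S\le Cn\sum_{i\in S}\sum_\ell(\sum_k(w^\ell_{ki})^2)^{1/2}$. Its average is at most $Cn^2\sqrt{R/N}$. ∎

### A.3 Proof of Lemma 3

For $J=j^{(k)}\Gamma(\Delta_k)$,
$$[Y_r,J]=u_{rk}[y_k,j]^{(k)}\Gamma+j^{(k)}\sum_iu_{ri}[y_i^{(i)},\Gamma].$$
By (1) and Lemma 1,
$$\|[Y,J]\|^2\le C\sum_ru_{rk}^2+C\|u\|^2\sum_iw_{ki}^2.$$
Summing over $k$ and $\ell$ proves the claim. ∎

### A.4 Proof of Lemma 4

Let $\Psi(\theta)=(\partial_t+\mathcal L)[e^{\theta V}]$. Then $\Psi(0)=0$, and (2) gives
$$\Psi'=V\Psi+Ge^{\theta V}+\sum_J[J^\dagger,V][e^{\theta V},J].$$
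Solve this equation and use $[e^{sV},J]=\int_0^se^{(s-s')V}[V,J]e^{s'V}ds'$. The result is
$$e^{-\theta V/2}\Psi e^{-\theta V/2}=\int_0^\theta\tau_{\theta/2-s}(G)\,ds+\int_0^\theta\!ds\int_0^s\!ds'\sum_J\big(\tau_{s-\theta/2}[V,J]\big)^\dagger\,\tau_{\theta/2-s'}[V,J].$$
By (A), the double integral has norm at most $KN\theta^2/2$.

The function $z\mapsto\tau_z(G)$ is entire, and its norm depends only on $\operatorname{Re}z$. It is thus bounded by $KN$ on the disc $|z|\le\theta_0$. Schwarz's Lemma gives
$$\|\tau_s(G)-G\|\le2KN|s|/\theta_0.$$
The first integral therefore differs from $\theta G$ by at most $KN\theta^2/(2\theta_0)$ in norm. Adding the two errors and using $\theta_0\le1$ proves the Lemma. ∎

### A.5 Proof of Lemma 5

Put $W=|\zeta|^2$. By (1), $c|\delta|^2\le W\le C|\delta|^2\le C$. The product rule, (9), and Lemma 3 applied to $\sqrt N\zeta$ give
$$(\partial_t+\mathcal L)[W]\le\sum_\mu\delta_\mu^T\big(A(t)^TP+PA(t)\big)\delta_\mu+\tfrac14|\delta|^2+4\|P\|^2|\mathcal R|^2+Cp/N.$$

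We next bound the quartic term in (9). Applying (1) to the column $W^{1/2}\zeta$,
$$\sum_r\delta_r|\delta|^2\delta_r\le C\sum_r\zeta_rW\zeta_r=C\Big(W^2-\tfrac12\sum_r[\zeta_r,[\zeta_r,W]]\Big).$$
For fixed $r$, the column $([\zeta_r,\zeta_{r'}])_{r'}$ is $N^{-3/2}u$ applied to a column of $O(N)$ bounded operators. Its norm is therefore at most $C/N$, and its entries are anti-Hermitian. Since $\|\zeta\|\le C$, we get $\|[\zeta_r,W]\|\le C/N$. There are $O(p)$ values of $r$, so the quartic term is at most $CW^2+Cp/N$.

Choose $T$ such that $A(t)^TP+PA(t)\le-3/4$ for $t\ge T$. For these times, with $\gamma=1/(4\|P\|)$,
$$(\partial_t+\mathcal L)[W]\le-\gamma W+CW^2+Cb/N.$$
For $t\le T$, the same bound holds with $-\gamma$ replaced by a constant $M-\gamma$. Multiplying by $N\vartheta(t)$ gives (D), because $\vartheta$ is bounded above and below. ∎

### A.6 Proof of Lemma 6

Write $V=\sum_{\mu,\alpha}Y_{\mu\alpha}^2$, where
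$$Y_{\mu\alpha}=\sum_ju_{\mu j}e_\alpha^{(j)}-c_{\mu\alpha}.$$
The $e_\alpha$ are bounded Hermitian matrices, and $\sum c_{\mu\alpha}^2\le CN$. Label the $e_\alpha$ by $\alpha\ge1$. Put $Q=u^Tu$, $g_{j\alpha}=\sum_\mu u_{\mu j}Y_{\mu\alpha}$ and $g_{j0}=\mathbf 1$.

For any single-particle operators $z_\alpha$,
$$\sum_{\alpha\ge1}\{g_{j\alpha},z_\alpha^{(j)}\}=\sum_{\alpha\ge1}\big(2z_\alpha^{(j)}g_{j\alpha}+Q_{jj}[e_\alpha,z_\alpha]^{(j)}\big)=\sum_{\alpha\ge0}\hat z_\alpha^{(j)}g_{j\alpha},\tag{17}$$
where $\max\|\hat z_\alpha\|\le C\max\|z_\alpha\|$. In particular,
$$[V,y^{(j)}]=\sum_{\alpha\ge1}\{g_{j\alpha},[e_\alpha,y]^{(j)}\}=\sum_{\alpha\ge0}\hat y_\alpha^{(j)}g_{j\alpha},\qquad\|\hat y_\alpha\|\le C\|y\|.\tag{18}$$

Now $g_{j\alpha}=\sum_iQ_{ji}e_\alpha^{(i)}-\sum_\mu u_{\mu j}c_{\mu\alpha}$. The Cauchy–Schwarz inequality and $\sum_iQ_{ji}^2\le4p/N$ give
$$\sum_i|Q_{ji}|+\Big|\sum_\mu u_{\mu j}c_{\mu\alpha}\Big|\le C\sqrt p.$$
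Let $n(s)=\sup_{j,\|y\|\le1}\|\tau_s(y^{(j)})\|$, which is at least 1. By (18),
$$\|\partial_s\tau_s(y^{(j)})\|=\|\tau_s([V,y^{(j)}])\|\le C\sqrt p\,n(s)^2\|y\|.$$
Since $n(0)=1$, comparison with the corresponding scalar equation gives $n(s)\le2$ for $|s|\le c/\sqrt p$. This proves the first two single-site bounds.

Equation (1), applied after conjugation, now gives $\|Y\|_*+\|g\|_*\le C\sqrt N$. Together with (18), this proves the column bound.

Finally, $\dot V$ is a bounded multiple of $V$ plus a linear combination of the $Y_{\mu\alpha}$. The coefficient vector has Euclidean norm at most $C\sqrt N$. Hence $\|\dot V\|_*\le CN$. ∎

### A.7 Proof of Lemma 7

Lemma 6 gives $\|[V,H]\|_*\le CN$. Together with (1) and (14), it also gives
$$\|[V,h_k]\|_*\le C\sqrt p,\qquad\big\|([V,h_k])_k\big\|_*\le C\sqrt N.$$
Put $\lambda_0=\pi/(8\beta)$. Decreasing $c$ in $\theta_0=c/\sqrt p$, we obtain $\|\tau_s(h_k)-h_k\|\le\lambda_0$ for $|s|\le\theta_0$. Since $h_k$ is Hermitian, the Dyson expansion yields
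$$\|e^{i\lambda h_k}\|_*\le e^{\lambda_0|\lambda|}\qquad(\lambda\in\mathbb R).$$

Let $\Gamma=\Gamma_\pm$. On the strip $|\operatorname{Im}x|\le2\lambda_0$, this function is holomorphic and $|\Gamma'(x)|\le\beta e^{-\beta|\operatorname{Re}x|}$. Shifting the contour in the Fourier transform of $\Gamma'$ gives
$$\Gamma(x)=\Gamma(0)+\int\phi(\lambda)\frac{e^{i\lambda x}-1}{i\lambda}\,d\lambda,\qquad|\phi(\lambda)|\le Ce^{-2\lambda_0|\lambda|}.\tag{19}$$
Write $\Gamma_k=\Gamma(h_k)$. Duhamel's formula for $[B,e^{i\lambda h_k}]$ shows that, for any operator $B$,
$$\|[B,\Gamma_k]\|_*\le C\|[B,h_k]\|_*.\tag{20}$$
Taking $B=V$ gives $\|\Gamma_k\|_*\le1+C\theta_0\sqrt p\le C$. Hence $\|J\|_*\le C\sqrt N$.

It remains to bound the column $[V,J]$. Let $U_k=e^{i\lambda h_k}$, which is a product of single-site unitaries. The operator $z_{kj\alpha}=U_k^\dagger e_\alpha^{(j)}U_k-e_\alpha^{(j)}$ acts on site $j$, and
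$$z_{kj\alpha}=i\lambda w_{kj}[e_\alpha,\sigma_z]^{(j)}+z'_{kj\alpha},\qquad\|z_{kj\alpha}\|\le C|\lambda w_{kj}|,\qquad\|z'_{kj\alpha}\|\le C\lambda^2w_{kj}^2.$$
Expanding the squares in $V$ gives the exact identity
$$U_k^\dagger VU_k-V=i\lambda[V,h_k]+\sum_{j,\alpha}\{g_{j\alpha},z'_{kj\alpha}\}+\sum_{\mu,\alpha}\Big(\sum_ju_{\mu j}z_{kj\alpha}\Big)^2.$$
We estimate each of the three terms as a column in $k$.

- The first has $*$-norm at most $C|\lambda|\sqrt N$.
- For the second, use (17). After conjugation and application to a vector $\psi$, its $k$-th entry has norm at most $C\lambda^2\sum_{j,\alpha}w_{kj}^2\|\tau_s(g_{j\alpha})\psi\|$. The matrix $(w_{kj}^2)$ has row and column sums at most $\|w\|^2$, so its operator norm is bounded. The column therefore has $*$-norm at most $C\lambda^2\|g\|_*\le C\lambda^2\sqrt N$.
- By (1), each entry of the third has $*$-norm at most $C\lambda^2\sum_jw_{kj}^2\le C\lambda^2$. The column has $*$-norm at most $C\lambda^2\sqrt N$.

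Since $[V,U_k]=U_k(U_k^\dagger VU_k-V)$, equation (19) gives
$$\big\|([V,\Gamma_k])_k\big\|_*\le C\sqrt N\int|\phi(\lambda)|(1+|\lambda|)e^{\lambda_0|\lambda|}d\lambda\le C\sqrt N.$$

Finally, $\Gamma_k$ commutes with every operator on site $k$. Applying (18) with $y=\sigma_\pm$, we find
$$[V,J_{k\pm}]=\sigma_\pm^{(k)}[V,\Gamma_k]+\Gamma_k[V,\sigma_\pm^{(k)}]+\sum_{\alpha\ge1}\hat y_\alpha^{(k)}[g_{k\alpha},\Gamma_k].$$
The first two columns have $*$-norm at most $C\sqrt N$. For the third, (20) and (14) give
$$\|[g_{k\alpha},\Gamma_k]\|_*\le C\sum_j|Q_{kj}w_{kj}|\le Cp/N\le C.$$
Thus $\|[V,J]\|_*\le C\sqrt N$. ∎
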